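# Weyl's law for quantised derivatives on Carnot groups, sub-Riemannian manifolds and rectifiable metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact Weyl law for the singular values of commutators $[T,f]$ of singular integrals with functions of critical Sobolev regularity. It holds on Carnot groups, on compact sub-Riemannian manifolds (equiregular or not) and on compact non-collapsed RCD spaces, in every dimension at least two. It applies to Riesz transforms of operators with bounded measurable coefficients, whose kernels need not be Calderón–Zygmund kernels. We also characterise membership of $[T,f]$ in the critical weak Schatten class without assuming Ahlfors regularity.

## 1. Introduction

For a compact operator $A$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, let $n(s,A)=\#\{k:\sigma_k>s\}$. Given an exponent $Q$, put
$$\overline W(A)=\limsup_{s\to0}s^Qn(s,A),\qquad \underline W(A)=\liminf_{s\to0}s^Qn(s,A).$$
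We set $n(s,A)=\infty$ if $A$ is not compact. Thus $A$ lies in the weak Schatten class $S^{Q,\infty}$ exactly when $\overline W(A)<\infty$. If the two limits agree, $A$ satisfies a *Weyl law*, and we write $W(A)=\lim_k k\sigma_k^Q$ for their common value. Every continuous normalised trace on $S^{1,\infty}$ then takes the value $W(A)$ on $|A|^Q$.

In Connes' quantised calculus [Co], the commutator $[T,f]$ of a singular integral with multiplication by $f$ replaces the differential $df$. One asks when it lies in $S^{Q,\infty}$, and whether its spectrum then recovers the conformally invariant energy $\int|df|^Q$.

### 1.1. Previous results

**Membership.** On $\mathbb R^n$, $n\ge2$, Riesz commutators lie in $S^{n,\infty}$ exactly when $f\in\dot W^{1,n}$ [RS, CST, LMSZ]. Fan, Li, McDonald, Sukochev and Zanin [FLMSZ] proved the analogue on Heisenberg groups for bounded $f$, together with a trace formula. Li, Xiong and Yang [LXY] extended the membership criterion to Carnot groups. Hytönen [H1, H2], using joint work with Korte, extended it to Calderón–Zygmund operators on metric spaces whose measure is $A_\infty$-equivalent to an Ahlfors regular measure with a Poincaré inequality.

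**Asymptotics.** Frank, Sukochev and Zanin [FSZ] proved the Weyl law on $\mathbb R^n$. There are versions for Bessel–Riesz transforms [FLSZ] and for operator-valued functions on $\mathbb R^n$ [MXZ]. The Weyl laws on graded groups in [MSZ, LiMSZ] concern operators such as $f(1+P)^{-\gamma}$, rather than commutators.

The best general result is due to Hytönen [H3]. In the metric setting just described, he shows that $\underline W$ and $\overline W$ are both *comparable* to the Sobolev energy. According to [H3], even this appears to have been new on Heisenberg groups. To my knowledge, the existence of the limit for Sobolev functions was not known on any non-abelian Carnot group.

### 1.2. The membership theorem

Let $(X,d,\mu)$ be a complete metric space with more than one point and a doubling Borel measure. Write $V(x,r)=\mu(B(x,r))$, and $\langle u\rangle_B$ for averages. Let $g_u$ be the minimal weak upper gradient of a function in the Newtonian Sobolev space $N^{1,t}_{\rm loc}$. Fix $Q\ge2$ and consider the conditions
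$$(r'/r)^Q\lesssim \frac{V(x,r')}{V(x,r)}\lesssim (r'/r)^\nu\qquad(0<r\le r'<2\operatorname{diam}X),\tag{V}$$
$$\operatorname{osc}(u,B):=\langle|u-\langle u\rangle_B|\rangle_B\lesssim r\,\langle g_u^t\rangle_{\Lambda B}^{1/t}\qquad(B=B(x,r)).\tag{P$_t$}$$
**We assume (V) and (P$_Q$) throughout.** Define
$$\theta(x)=\limsup_{r\to0}\frac{V(x,r)}{r^Q},\qquad X_+=\{\theta>0\},\qquad \mathcal E(f)=\int_X\frac{g_f^Q}{\theta}\,d\mu .$$
Here $0/0=0$, and $\mathcal E(f)=\infty$ if $f\notin N^{1,Q}_{\rm loc}$. On $X_+$ the measure $\mu/\theta$ is comparable to the Hausdorff measure $\mathcal H^Q$. It need not be locally finite.

Let $T:L^2(\mu)\to L^2(\mu;\mathbb C^N)$ be bounded. Suppose that $Tu(x)=\int K(x,y)u(y)\,d\mu(y)$ for compactly supported $u$ and almost every $x\notin\operatorname{supp}u$. We use the following conditions, with some $q>2$ and $\eta>0$:
$$\int_{r\le d(x,y)<2r}|K(x,y)|^q\,d\mu(x)\lesssim V(y,r)^{1-q},\tag{K1}$$
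$$\int_{r\le d(x,y)<2r}|K(x,y)-K(x,y')|^q\,d\mu(x)\lesssim\Big(\frac{d(y,y')}r\Big)^{\eta q}V(y,r)^{1-q}\quad\text{if }d(y,y')\le \frac r4,\tag{K2}$$
$$\int_{r\le d(x,y)<\Lambda r}|K(x,y)|\,d\mu(x)\gtrsim1\qquad(0<r<r_0).\tag{K3}$$
Calderón–Zygmund kernels satisfy (K1) and (K2). For $f\in L^2_{\rm loc}$, define $[T,f]u=T(fu)-fTu$ on bounded compactly supported $u$, and extend by continuity when possible.

**Theorem A.** *Assume (K1), and also (K2) if $Q=2$. Then*
$$\sup_{s>0}s^Qn(s,[T,f])\lesssim\mathcal E(f).$$
*If (K1)–(K3) hold, then $\mathcal E(f)\lesssim\overline W([T,f])$ for every $f\in L^2_{\rm loc}$. In that case $[T,f]\in S^{Q,\infty}$ if and only if $\mathcal E(f)<\infty$.*

### 1.3. The Weyl law

A *chart* is a compact set $E\subset X_+$ with a bi-Lipschitz embedding into an equiregular sub-Riemannian manifold $M$ of Hausdorff dimension $Q$. For example, $M$ may be $\mathbb R^Q$ or a Carnot group. We regard $E$ as a subset of both $X$ and $M$. We call $X$ *rectifiable* if it has an *atlas*, that is, countably many charts covering almost all of $X_+$.

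The tangent cone of $M$ at $x$ is a Carnot group $G_x$. Let $\psi_r$ be dilation by $r$ in $G_x$ followed by a privileged coordinate map into $M$ centred at $x$. As recalled in Section 5, for almost every $x\in E$ the following hold as $r\to0$, locally in measure on $G_x$:

- the sets $\psi_r^{-1}(E)$ fill $G_x$;
- the density of $r^{-Q}\psi_r^*(\mu|_E)$ converges to that of a Haar measure $m_x$;
- for a given $f\in N^{1,Q}_{\rm loc}$, the functions $r^{-1}(f\circ\psi_r-f(x))$ converge to a homomorphism $D_xf:G_x\to\mathbb C$.

We say that $T$ *has tangents* if, for almost every $x$ in each chart of some atlas, there is a function $k_x$ such that
$$r^QK(\psi_ru,\psi_rv)\longrightarrow k_x(v^{-1}u)\quad\text{locally in measure on }G_x\times G_x.\tag{1.1}$$

On a Carnot group with Haar measure $m$, write $\mathsf C(b)h(u)=\int b(v^{-1}u)h(v)\,dm(v)$. Let $\tau$ be the Plancherel trace, normalised by $\tau(|\mathsf C(b)|^2)=\int|b|^2dm$. For $c$ homogeneous of degree $1-Q$, put
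$$\Phi(c)=\tau\big(1_{(1,\infty)}(|\mathsf C(c)|)\big).$$
Lemma 5.1 shows that this is well defined and finite. We write $\tau_x,\Phi_x$ for the objects attached to $(G_x,m_x)$.

**Theorem B.** *Let $X$ be rectifiable. Assume that $T$ has tangents and satisfies (K1), and also (K2) if $Q=2$. Then, for every $f$ with $\mathcal E(f)<\infty$,*
$$\lim_{k\to\infty}k\,\sigma_k([T,f])^Q=\int_{X_+}\Phi_x(k_x\,D_xf)\,d\mu(x).\tag{1.2}$$

### 1.4. Riesz transforms

Assume (P$_2$). A *gradient* is a linear map $\nabla:N^{1,2}_{\rm loc}\to L^2_{\rm loc}(\mu;\mathbb R^N)$ that obeys the Leibniz and chain rules and satisfies $|\nabla u|\approx g_u$ almost everywhere. We extend it complex linearly. Gradients exist by [Ch], and multiplying one by a bounded measurable matrix with bounded inverse gives another.

Let $L=\nabla^*\nabla$ and $R=\nabla L^{-1/2}$, with $R=0$ on $\ker L$. The sign of $\begin{pmatrix}0&\nabla^*\\ \nabla&0\end{pmatrix}$ is $\begin{pmatrix}0&R^*\\ R&0\end{pmatrix}$, so $[R,f]$ is a corner of the associated quantised derivative.

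**Theorem C.** *Assume (V) and (P$_2$). For every gradient, $R$ satisfies (K1)–(K3). If $X$ is rectifiable, then $R$ has tangents, and $k_x$ is the kernel of the Riesz transform of $G_x$ with coefficients frozen at $x$.*

*Consequently, on a rectifiable space, $[R,f]\in S^{Q,\infty}$ if and only if $\mathcal E(f)<\infty$. In that case (1.2) holds and $W([R,f])\approx\mathcal E(f)$.*

**Corollary 1 (Carnot groups).** *Let $G$ have homogeneous dimension $Q\ge3$. Let $T$ be an $L^2$-bounded convolution operator whose kernel $k$ is homogeneous of degree $-Q$ and locally in $L^q$ away from the identity, for some $q>2$. Then*
$$W([T,f])=\int_G\Phi(k\,D_xf)\,dx\qquad\text{for all }f\in\dot W^{1,Q}(G).$$
*If $k$ is nonzero and locally Hölder continuous away from the identity, then $[T,f]\in S^{Q,\infty}$ only for these $f$.*

This covers each Riesz transform on $G$ and the Cauchy–Szegő projection on $\mathbb H^n$. In particular, the trace computed in [FLMSZ, Theorem 1.2] is an actual limit of $k\sigma_k^{2n+2}$.

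**Corollary 2 (sub-Riemannian manifolds).** *Let $X_1,\dots,X_N$ be smooth Hörmander vector fields on a closed connected manifold of dimension $n\ge2$ with a smooth positive measure $\mu$. For an $n$-tuple $\mathbf Y$ of iterated brackets, let $|\mathbf Y|$ be the sum of their lengths. Put*
$$Q=\min\{|\mathbf Y|:\det\mathbf Y\not\equiv0\},\qquad \lambda=\sum_{|\mathbf Y|=Q}|\det\mathbf Y|.$$
*Let $\nabla=\mathsf A\,(X_1,\dots,X_N)^{\mathsf T}$, where the real matrices $\mathsf A^{\pm1}$ are bounded and measurable. Then $[R,f]\in S^{Q,\infty}$ if and only if all $X_jf\in L^Q$ and $\int|\nabla f|^Q\lambda^{-1}d\mu<\infty$. In that case (1.2) holds.*

For example, take the Martinet fields $\partial_x$ and $\partial_y+\cos x\,\partial_z$ on $\mathbb T^3$. Then $Q=4$, and the condition is $\int|\nabla f|^4|\sin x|^{-1}<\infty$. This metric space carries no Ahlfors regular measure.

**Corollary 3 (nonsmooth Riemannian spaces).** *In Theorem C, suppose that $Q=n$ and that $X$ has an atlas with values in $\mathbb R^n$. Then $\nabla$ defines a measurable Riemannian metric $g$ on $X_+$. For real $f$ with $\mathcal E(f)<\infty$,*
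$$W([R,f])=c_n\int_{X_+}|\nabla f|^n\,d\mathrm{vol}_g,\qquad c_n=\frac1{n(2\pi)^n}\int_{S^{n-1}}(1-\omega_1^2)^{n/2}d\omega .$$
*This applies to uniformly elliptic operators in divergence form on $\mathbb R^n$ with real symmetric bounded measurable coefficients. It also applies to compact non-collapsed $\mathrm{RCD}(K,n)$ spaces, $n\ge2$, with $\mathcal H^n$ in place of $\mathrm{vol}_g$.*

### 1.5. Method

The singular values of size $s$ depend, up to a small error, only on the part of the kernel at distances comparable to $s$. After rescaling, this part is bounded and has finite propagation. Its moments can therefore be computed point by point on the tangent groups. No symbolic calculus is needed.

Several ingredients are borrowed. The perturbation scheme is that of Birman and Solomyak [BS]. Section 3 combines Cwikel's splitting into a bounded part and a Hilbert–Schmidt part [Cw] with the maximal function argument of Rochberg and Semmes [RS]. The moment computation is in the spirit of Szegő's limit theorem and Lück's approximation theorem. Blow-ups were used for Weyl laws of Laplacians in [AHT], and Section 7.2 is a form of Mosco convergence.

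## 2. Standard facts

The letters $c,C,\Lambda$ denote constants that may change. Let $\mathcal M$ be the uncentred maximal operator, and $\mathcal M_tu=(\mathcal M|u|^t)^{1/t}$. By (V), $\mu$ has no atoms and
$$\theta(y)r^Q\lesssim V(y,r)\qquad(r\lesssim\operatorname{diam}X).\tag{2.1}$$
Thus $\theta$ is locally bounded, and $V(x,r)\approx\theta(x)r^Q$ for each $x\in X_+$ and all sufficiently small $r$.

We use the following facts about complete doubling spaces with (P$_t$), $t>1$; see [BB, HKST].

- The space is proper and connected. There is $p<t$ such that (P$_p$) holds [KZ]. If $p$ is close to $t$, its left side can be replaced by the $L^t$ mean oscillation [HK].
- The function $g_u$ is the same for all exponents for which the Poincaré inequality holds. If (P$_p$) holds, $u\in N^{1,p}_{\rm loc}$ and $g_u\in L^t_{\rm loc}$, then $u\in N^{1,t}_{\rm loc}$.
- We have $g_u=0$ almost everywhere on $\{u=0\}$. For real Lipschitz $u$, $g_u$ equals the pointwise Lipschitz constant $\operatorname{Lip}u$ almost everywhere [Ch].
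- Outside a null set,
$$|u(x)-u(y)|\lesssim d(x,y)\big(\mathcal M_tg_u(x)+\mathcal M_tg_u(y)\big),\tag{2.2}$$
and only balls of radius at most $Cd(x,y)$ are needed in the maximal functions.

For compact operators, $n(s+s',A+A')\le n(s,A)+n(s',A')$ and $n(s,A)\le s^{-2}\|A\|_{\rm HS}^2$. The first inequality implies [BS, §11.6]
$$\big|\overline W(A)^{\frac1{Q+1}}-\overline W(A')^{\frac1{Q+1}}\big|\le\overline W(A-A')^{\frac1{Q+1}},\tag{2.3}$$
and the same bound with $\underline W$ on the left. The two counting inequalities also hold for $\tau$-measurable operators [FK].

## 3. The upper bound

### 3.1. Whitney pairs

Fix nested dyadic partitions of $X$ [Chr]. A cube $I$ of generation $j$ has side $\ell(I)=\kappa^j$, and
$$B(z_I,c\ell(I))\subset I\subset B(z_I,C\ell(I)).$$
If $X$ is bounded, the top generation is $\{X\}$. Put $I^*=B(z_I,\Lambda\ell(I))$ with $\Lambda$ large. Then $J^*\subset I^*$ for every descendant $J$ of $I$.

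Call two cubes $I,J$ of the same generation *far* if $\operatorname{dist}(I,J)\ge8C\ell(I)$. A *Whitney pair* $P=I\times J$ is a far pair whose parents are not far. These pairs partition the complement of the diagonal. Each cube occurs in boundedly many pairs. On $P$ we have $d(x,y)\approx\ell(I)$, and $\mu(I)\approx\mu(J)$.

We identify kernels with integral operators. For $q>2$ and $\beta\ge0$ define
$$\|A\|_{P,q}=\mu(I)\langle|A|^q\rangle_P^{1/q},\qquad [A]_{P,q,\beta}=\sup_{n\ge0}\,(1+n)^\beta\inf_{\operatorname{rank}F\le n}\|A-F\|_{P,q}.$$
We omit the exponents when they are fixed. We always require
$$\gamma:=\frac2{1+2\beta}<Q.$$
If $Q>2$ we take $\beta=0$, so that $[A]_P=\|A\|_P$. If $Q=2$, any $\beta>0$ is allowed.

Suppose that $\phi(x,y)$ is a sum of two scalar products $u(x)v(y)$, and that $1/q_1=1/q+1/t$. Pointwise multiplication by $\phi$ at most doubles rank. Hölder's inequality therefore gives
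$$[\phi A]_{P,q_1,\beta}\le2^\beta\langle|\phi|^t\rangle_P^{1/t}\,[A]_{P,q,\beta}.\tag{3.1}$$

For a family $\mathcal F$ of Whitney pairs, let $A_{\mathcal F}$ be the restriction of $A$ to their union.

**Lemma 3.1.** *(a) If all pairs in $\mathcal F$ have the same generation, then $\|A_{\mathcal F}\|\lesssim\sup_{P\in\mathcal F}\|A\|_P$.*

*(b) For every $\mathcal F$ and $s>0$, we have $n(s,A_{\mathcal F})\lesssim\sum_{P\in\mathcal F}([A]_P/s)^\gamma$.*

*Proof.* We have $\|A1_P\|_{\rm HS}\lesssim\|A\|_P$. This gives (a), since each cube occurs in boundedly many pairs.

For (b), put $t_P=[A]_P/s$. Approximate $A1_P$ by a kernel supported in $P$ of rank at most $\lfloor t_P^\gamma\rfloor$. The squared Hilbert–Schmidt error is $\lesssim s^2t_P^{2-2\beta\gamma}=s^2t_P^\gamma$. The errors have disjoint supports. Hence $A_{\mathcal F}$ is the sum of an operator of rank at most $\sum t_P^\gamma$ and an operator of squared Hilbert–Schmidt norm $\lesssim s^2\sum t_P^\gamma$. ∎

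**Proposition 3.2.** *Let $1\le p<Q$ and $0\le h\in L^Q$. Put*
$$H=\mathcal M_ph,\qquad b_I=\mu(I)^{1/Q}\langle h^p\rangle_{I^*}^{1/p}.$$
*Suppose that $[A]_P\le b_I$ for every $P=I\times J$. Then the kernel $|A|$ defines a bounded operator, and:*

*(i) $n(s,A)\lesssim s^{-Q}\|h\|_Q^Q$ for all $s>0$.*

*(ii) Suppose also that, for almost every $x$ outside a measurable set $Y$, we have $[A]_P=o(\mu(I)^{1/Q})$ as $I$ shrinks to $x$. Then $\overline W(A)\lesssim\int_YH^Qd\mu$.*

*Proof.* If $I'$ is $k$ generations below $I$, then $\mu(I')^{1/Q}\lesssim\kappa^k\mu(I)^{1/Q}$ by (V). The balls $I'^*$ of one generation have bounded overlap and lie in $I^*$. Jensen's inequality and summation in $k$ give
$$\sum_{I'\subset I}b_{I'}\mu(I')\lesssim b_I\mu(I).$$
Fix $\lambda>0$ and a cube $I_0$. Apply this to the maximal cubes $I\subset I_0$ with $b_I\le\lambda$. We obtain the Carleson condition
$$\sum_{I\subset I_0,\ b_I\le\lambda}b_I\mu(I)\lesssim\lambda\mu(I_0).$$

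Let $\mathcal S$ be the family of pairs with $b_I\le\lambda$. Hölder's inequality and Carleson's lemma give
$$\iint|A_{\mathcal S}(x,y)u(y)v(x)|\lesssim\sum_{b_I\le\lambda}b_I\mu(I)\inf_I(\mathcal M_{q'}u\,\mathcal M_{q'}v)\lesssim\lambda\int\mathcal M_{q'}u\,\mathcal M_{q'}v\lesssim\lambda\|u\|_2\|v\|_2,$$
because $q'<2$. Take $\lambda=cs$, so that $\|A_{\mathcal S}\|\le s/2$. Lemma 3.1(b), applied to the remaining pairs, gives
$$s^Qn(s,A)\lesssim\int F_s\,d\mu,\qquad F_s(x)=s^{Q-\gamma}\sum_{P:\ x\in I,\ b_I>cs}\frac{[A]_P^\gamma}{\mu(I)}.$$

For $x\in I$ we have $b_I\le\mu(I)^{1/Q}H(x)$. The cubes in the sum therefore satisfy $\mu(I)>(cs/H(x))^Q$. Their measures grow geometrically by (V), and $\gamma<Q$, so
$$s^{Q-\gamma}\sum\mu(I)^{\gamma/Q-1}\lesssim H(x)^{Q-\gamma}.$$
Thus $F_s\lesssim H^Q$. This proves (i), and shows that $A-A_{\mathcal S}$ is Hilbert–Schmidt.

For (ii), suppose that $H(x)<\infty$ and that $[A]_P\le\varepsilon\mu(I)^{1/Q}$ whenever $x\in I$ and $\ell(I)<\ell_0$. These cubes contribute at most $C\varepsilon^\gamma H(x)^{Q-\gamma}$ to $F_s(x)$. The larger cubes contribute $O(s^{Q-\gamma})$. Hence $F_s\to0$ almost everywhere outside $Y$, and dominated convergence finishes the proof. ∎

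### 3.2. Application to commutators

We first show that
$$[K]_{P,q,\beta}\lesssim1.\tag{3.2}$$
For $\beta=0$ this follows from (K1). If $Q=2$, divide $J$ into its descendants $J'$ that lie $k$ generations below it. Replace $K(x,y)$ by $K(x,z_{J'})$ for $y\in J'$. The rank is $\lesssim\kappa^{-k\nu}$, and the error is $\lesssim\kappa^{k\eta}$ by (K2). So (3.2) holds with $\beta=\eta/\nu$.

Choose $t>Q$ with $1/q_1:=1/q+1/t<1/2$. Then choose $p\in(1,Q)$ so close to $Q$ that (P$_p$) holds and $e:=1+t/Q-t/p>0$.

Suppose that $\mathcal E(f)<\infty$. Put $h=g_f\theta^{-1/Q}$ on $X_+$ and $h=0$ elsewhere. Then $g_f=h\theta^{1/Q}$ almost everywhere, and $\|h\|_Q^Q=\mathcal E(f)$. By (P$_p$) and (2.1),
$$\operatorname{osc}(f,B)\lesssim\mu(B)^{1/Q}\langle h^p\rangle_{\Lambda B}^{1/p}.$$

This improves to an $L^t$ estimate. Let $B$ have radius $r$, and put $S=\int_{2\Lambda B}h^p$. For $x\in B$, let $B_j=B(x,2^{-j}r)$ and $f_j(x)=\langle f\rangle_{B_j}$. Then
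$$|f_{j+1}(x)-f_j(x)|^t\lesssim\mu(B_j)^eS^{t/p-1}\langle h^p\rangle_{\Lambda B_j}.$$
Since $\mu(B_j)\lesssim2^{-jQ}\mu(B)$, Fubini's theorem and doubling give
$$\langle|f_{j+1}-f_j|^t\rangle_B\lesssim2^{-jQe}\mu(B)^{e-1}S^{t/p}.$$
Also $|f_0-\langle f\rangle_{2B}|\lesssim\operatorname{osc}(f,2B)$ on $B$. Summing in $j$ yields
$$\langle|f-\langle f\rangle_{2B}|^t\rangle_B^{1/t}\lesssim\mu(B)^{1/Q}\langle h^p\rangle_{2\Lambda B}^{1/p}.$$

Apply this to a ball containing $I\cup J$, with $I^*$ chosen large enough to contain its $2\Lambda$-dilate. By (3.1) and (3.2), the kernel $A(x,y)=K(x,y)(f(y)-f(x))$ satisfies
$$[A]_{P,q_1,\beta}\lesssim b_I.\tag{3.3}$$
Proposition 3.2 gives $n(s,A)\lesssim s^{-Q}\mathcal E(f)$.

It remains to check that $A=[T,f]$. Let $Y$ be a compact set on which $f$ is bounded. The bounded operator $S=1_Y([T,f]-A)1_Y$ satisfies $1_{Y_1}S1_{Y_2}=0$ for disjoint compact sets, and hence for disjoint measurable sets. So $S$ is multiplication by a vector-valued function $\sigma$.

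If $\sigma\ne0$, there are $\delta>0$, $z\in\mathbb C$ and a set $Y'\subset Y$ of positive measure on which $|\sigma|>\delta$ and $4\|T\||f-z|\le\delta$. Then $\|1_{Y'}(A+\sigma)1_{Y'}\|\le\delta/2$. This is impossible, because $A$ is compact and $L^2(Y')$ is infinite dimensional. Exhausting $X$ by such sets $Y$ gives $A=[T,f]$. The upper bound in Theorem A is proved.

## 4. The lower bound

Assume (K1)–(K3). Let $A=[T,f]$, and suppose that $\overline W(A)<\alpha^Q<\infty$. We prove that $\mathcal E(f)\lesssim\alpha^Q$.

**Step 1: one ball.** We claim that, for all sufficiently small balls,
$$\operatorname{osc}(f,B)\lesssim\|1_{\Lambda'B}A1_{\Lambda'B}\|.\tag{4.1}$$
Write $B=B(y_0,\delta r)$, $F=\{x:r\le d(x,y_0)<\Lambda r\}$ and $k=K(\cdot,y_0)$. By (K3), $\int_F|k|\ge c_0$. By (K2), we can fix $\delta$ so that
$$\int_F|K(\cdot,y)-k|\le c_0/12\qquad(y\in B).$$

Subtract a constant from $f$ so that $\langle f\rangle_B=0$. We may assume $o:=\langle|f|\rangle_B>0$. Set
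$$e(x)=\big\langle|K(x,\cdot)-k(x)|\,(1+|f|/o)\big\rangle_B,\qquad\text{so that}\quad\int_Fe\le c_0/6.$$
For $|u|\le1_B$ and $x\in F$, replacing $K(x,y)$ by $k(x)$ changes $Au(x)/\mu(B)$ by at most $(o+|f(x)|)e(x)$.

Take $u_1=1_B$ and $u_2=1_B\overline{\operatorname{sgn}f}$. After the replacement, the first expression has modulus $|k(x)||f(x)|$. The second has modulus at least $|k(x)|(o-|f(x)|)$. Hence, on $F$,
$$2|Au_1|+|Au_2|\ge\mu(B)(o+|f|)(|k|-3e)_+\ge\mu(B)\,o\,(|k|-3e).$$
Integrate over $F$, and use Cauchy–Schwarz and $\mu(F)\lesssim\mu(B)$. This gives (4.1).

**Step 2: many balls.** Suppose that $\Lambda'B_1,\dots,\Lambda'B_n$ are disjoint. By (4.1) and Ky Fan's maximum principle,
$$\sum_{i\le n}\operatorname{osc}(f,B_i)\lesssim\sum_{k\le n}\sigma_k(A)\lesssim\alpha n^{1/Q'}+C_1,$$
where $C_1$ depends on $A$ and $\alpha$. Given weights $w_i\ge0$, apply this to $\{i:w_i>t\}$ and integrate over $0<t<\|w\|_\infty$. Hölder's inequality gives
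$$\sum_iw_i\operatorname{osc}(f,B_i)\lesssim\alpha\|w\|_\infty^{1/Q}\|w\|_1^{1/Q'}+C_1\|w\|_\infty.\tag{4.2}$$
The same holds for a union of boundedly many such families.

**Step 3: Sobolev regularity.** Let $B_z=B(z,r)$, where $z$ runs through a maximal $r$-separated set. Put
$$O_r=r^{-1}\sum_z\operatorname{osc}(f,4B_z)1_{B_z}.$$
Take a partition of unity by $C/r$-Lipschitz functions $\phi_z$ supported in $2B_z$. The discrete convolutions $f_r=\sum\langle f\rangle_{B_z}\phi_z$ converge to $f$ in $L^2_{\rm loc}$, and $\operatorname{Lip}f_r\lesssim O_r$.

By doubling, (4.2) applies to the balls $4B_z$. Let $Y$ be a measurable subset of a fixed ball, and take $w_z=\mu(Y\cap B_z)/r$. By (V), $\|w\|_\infty\le Cr^{Q-1}$, while $\|w\|_1\le C\mu(Y)/r$. Since $\|w\|_\infty\le\|w\|_1$, we obtain $\int_YO_r\le C\mu(Y)^{1/Q'}$, uniformly in $Y$ and small $r$.

Thus $O_r$ is bounded in $L^p_{\rm loc}$ for every $p<Q$. Choose $p\in(1,Q)$ with (P$_p$). Then $f_r$ is bounded in $N^{1,p}_{\rm loc}$. By Mazur's lemma, $f\in N^{1,p}_{\rm loc}$, and $g_f\lesssim O$ for every weak limit $O$ of $O_r$ as $r\to0$. Therefore
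$$\int_Yg_f\lesssim\liminf_{r\to0}\int_YO_r\qquad\text{for compact }Y.\tag{4.3}$$

**Step 4: the weight.** Let $\varphi=\sum\varphi_i1_{Y_i}$, with $\varphi_i>0$ and finitely many disjoint compact sets $Y_i$. Suppose that $V(x,2r)\le\theta_ir^Q$ for all $x\in Y_i$ and all small $r$. Choose
$$r_i=\varepsilon(\theta_i\varphi_i)^{-1/(Q-1)}.$$
For each $i$, use the balls of the $r_i$-net that meet $Y_i$, with weights $\varphi_i\mu(Y_i\cap B_z)/r_i$. For small $\varepsilon$, enlarged balls belonging to different $i$ are disjoint. Moreover,
$$\|w\|_\infty\le\varepsilon^{Q-1},\qquad\|w\|_1\lesssim\varepsilon^{-1}\sum_i\varphi_i^{Q'}\theta_i^{Q'/Q}\mu(Y_i).$$
Let $\varepsilon\to0$ in (4.2), and use (4.3). This gives
$$\int g_f\varphi\lesssim\alpha\Big(\sum_i\varphi_i^{Q'}\theta_i^{Q'/Q}\mu(Y_i)\Big)^{1/Q'}.$$

Fix $\delta>0$. Up to a null set, every measurable set is a countable disjoint union of compact sets $Y_i$ as above, with $\theta_i\approx\theta+\delta$ on $Y_i$. By monotone convergence,
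$$\int g_f\varphi\lesssim\alpha\|\varphi(\theta+\delta)^{1/Q}\|_{Q'}\qquad\text{for all }\varphi\ge0.$$
Duality and $\delta\to0$ give $\int g_f^Q\theta^{-1}\lesssim\alpha^Q$. Since $\theta$ is locally bounded, $g_f\in L^Q_{\rm loc}$, and so $f\in N^{1,Q}_{\rm loc}$. This completes the proof of Theorem A. ∎

## 5. Charts and tangent operators

Let $M$ be equiregular, with distance $d_M$, a smooth volume $\mathrm{vol}$ and a local orthonormal horizontal frame $Z=(Z_1,\dots,Z_l)$. Locally uniformly, $\mathrm{vol}\,B_M(x,r)\approx r^Q$. Write $|u|$ for the distance from $u\in G_x$ to the identity, and $\mathbb B=\{|u|<1\}$.

The nilpotent approximation theorem [Be; ABB, Chapter 10] gives, locally uniformly as $r\to0$,
$$Z^r:=r\psi_r^*Z\to\hat Z,\qquad r^{-Q}\psi_r^*\mathrm{vol}\to m^0_x,\qquad r^{-1}d_M(\psi_ru,\psi_rv)\to|v^{-1}u|.\tag{5.1}$$
Here $\hat Z$ is a left-invariant orthonormal horizontal frame and $m_x^0$ is a Haar measure. The first two limits hold with all derivatives. For fixed $C$, the sets $\psi_r^{-1}B_M(x,Cr)$ stay bounded.

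A Lipschitz function $u$ on $M$ has distributional derivatives $Zu$ bounded by its Lipschitz constant [HK, §11]. Let $x$ be a Lebesgue point of $Zu$. By (5.1) and Arzelà–Ascoli, the functions $r^{-1}(u\circ\psi_r-u(x))$ have locally uniform subsequential limits. Each limit vanishes at the identity and has constant $\hat Z$-derivative $Zu(x)$. So the limit is unique, and it is a homomorphism $D_xu$. In particular, $\operatorname{Lip}u=|Zu|$ almost everywhere for real $u$.

Now fix an atlas and $f\in N^{1,Q}_{\rm loc}$. By (2.1), (2.2) and inner regularity, we can subdivide the atlas so that its charts are disjoint and each chart $E$ satisfies:

- $V(x,r)\approx r^Q$ for $x\in E$ and $r\le1$;
- $f|_E$ is Lipschitz;
- near $E$ there are a frame $Z$ and smooth functions $y^1,\dots,y^l$ with $(Z_jy^i)$ invertible.

When we work in one chart, constants may depend on it. Both $\mu|_E$ and $\mathrm{vol}|_E$ are comparable to $\mathcal H^Q|_E$. Hence $\mu|_E=\rho\,\mathrm{vol}$, where $\rho\approx1$ on $E$ and $\rho=0$ elsewhere.

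Almost every $x\in E$ is a Lebesgue point of $\rho$ and a density point of $E$ in both spaces. For such $x$, put $m_x=\rho(x)m_x^0$. Let $E_r$ be the preimage under $\psi_r$ of the part of $E$ in a fixed small neighbourhood of $x$. Let $\omega_r$ be the density of $r^{-Q}\psi_r^*\mu$ on $E_r$ with respect to $m_x$, extended by zero. Then
$$\omega_r\approx1_{E_r},\qquad\omega_r\to1\quad\text{locally in measure}.\tag{5.2}$$
A Lipschitz extension of $f|_E$ to $M$ provides $D_xf$. This justifies the statements preceding (1.1).

Replacing $r$ by $rt$ in (1.1) shows that $k_x$ is homogeneous of degree $-Q$. By (K1) and Fatou's lemma, its $L^q$ norm on $\{1\le|u|\le2\}$ is bounded uniformly for almost every $x\in E$. So the next lemma applies to $c_x=k_xD_xf$, uniformly on $E$.

Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\varepsilon<1$, put
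$$\chi_\varepsilon(t)=\zeta(\varepsilon t)-\zeta(t/\varepsilon).$$
It is supported in $[\varepsilon,2/\varepsilon]$.

**Lemma 5.1.** *Let $c$ be homogeneous of degree $1-Q$ on a Carnot group of homogeneous dimension $Q\ge2$. Suppose that $m(\mathbb B)^{\pm1}$ and $\|c\|_{L^2(1\le|u|\le2)}$ are at most $C_0$. Then $\mathsf C(c)$ is $\tau$-measurable and $\Phi(c)<\infty$. For every $\lambda>0$,*
$$N_\varepsilon(\lambda):=\tau\Big(1_{(\lambda,\infty)}\big(|\mathsf C(c\,\chi_\varepsilon(|\cdot|))|\big)\Big)\longrightarrow\lambda^{-Q}\Phi(c)\qquad(\varepsilon\to0).$$
*Moreover, $N_\varepsilon(1/2)\le C_1$ for $\varepsilon\le1/C_1$, where $C_1$ depends only on $C_0$ and $Q$.*

*Proof.* Summing over dyadic annuli gives $\|c1_{|u|\le t}\|_1\lesssim t$.

If $Q>2$, we also have $\|c1_{|u|>t}\|_2^2\lesssim t^{2-Q}$. Thus $\mathsf C(c)$ is defined in $L^\infty(\tau)+L^2(\tau)$, and the truncations converge to it in that space. To bound $N_\varepsilon(1/2)$, split the kernel at a fixed radius for which the inner part has $L^1$ norm at most $1/4$.

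If $Q=2$, the group is $\mathbb R^2$. In polar coordinates, the Fourier transform multiplies $|u|^{-1}e^{ij\vartheta}$ by $2\pi(-i)^{|j|}$. Hence $\hat c$ is homogeneous of degree $-1$, with angular part in $L^2(S^1)$. In particular $\hat c\in L^{2,\infty}\subset L^1+L^3$, with controlled norm, and $\mathsf C(c)$ is the corresponding multiplier.

In this case, multiplication of $c$ by $\zeta(\varepsilon|\cdot|)$ convolves $\hat c$ with an approximate identity. The result converges to $\hat c$ in $L^1+L^3$, with uniform bounds. The inner truncation changes the operator by $O(\varepsilon)$ in norm. The bound on $N_\varepsilon(1/2)$ follows.

In both cases the truncations converge to $\mathsf C(c)$ in measure. Dilation by $t$ induces an automorphism of the group von Neumann algebra that multiplies $\mathsf C(c)$ by $t$ and the trace by $t^Q$. Therefore
$$\tau\big(1_{(\lambda,\infty)}(|\mathsf C(c)|)\big)=\lambda^{-Q}\Phi(c).$$
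This is finite by $\tau$-measurability, and it is continuous in $\lambda$. Convergence in measure now gives the stated limit. ∎

## 6. Proof of Theorem B

Let $A=[T,f]$, and keep $h,H,b_I$ from Section 3.

**Step 1: reduction to one chart.** Let $E_1,E_2,\dots$ be the disjoint charts of Section 5, and put $Y=E_1\cup\dots\cup E_k$. The kernel of $A-1_YA1_Y$ is $\phi A$, where $\phi(x,y)=1-1_Y(x)1_Y(y)$. Fix $q_2\in(2,q_1)$. By (3.1) and (3.3),
$$[\phi A]_{P,q_2,\beta}\lesssim\langle\phi\rangle_P^{1/q_2-1/q_1}\,b_I,$$
with a constant independent of $k$.

The right side is $o(\mu(I)^{1/Q})$ at almost every point of $Y$, by the density theorem. The same holds at almost every point of $X\setminus X_+$, by Lebesgue differentiation, since $h=0$ there. Proposition 3.2(ii) gives
$$\overline W(A-1_YA1_Y)\lesssim\int_{X_+\setminus Y}H^Q\,d\mu\longrightarrow0\qquad(k\to\infty).$$

For $i\ne j$, the kernel of $1_{E_i}A1_{E_j}$ vanishes near the diagonal. The same proposition gives $\overline W(1_{E_i}A1_{E_j})=0$. Counting functions add over orthogonal sums. By (2.3) and monotone convergence, it therefore suffices to prove, for a single chart,
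$$W(A_E)=\int_E\Phi_x(c_x)\,d\mu(x),\qquad A_E=1_EA1_E.\tag{6.1}$$

**Step 2: reduction to one scale.** Since $f|_E$ is Lipschitz, (3.1) and (3.2) give $[A_E]_P\lesssim\ell(I)$. At most $C\ell^{-Q}$ Whitney pairs of side $\ell$ meet $E\times E$.

Split the kernel as $A_E=A'+sB_s+A''$, where
$$A'=A_E\,\zeta\Big(\frac{d_M}{\varepsilon s}\Big),\qquad B_s=s^{-1}A_E\,\chi_\varepsilon\Big(\frac{d_M}s\Big),\qquad A''=A_E\Big(1-\zeta\Big(\frac{\varepsilon d_M}s\Big)\Big).$$
Summing Lemma 3.1(a) over generations gives
$$\|A'\|\lesssim\varepsilon s,\qquad\|B_s\|\lesssim1/\varepsilon.\tag{6.2}$$

We claim that $[A'']_P\lesssim\ell(I)$, uniformly in $s$ and $\varepsilon$, after decreasing $\beta$ if $Q=2$. For $Q>2$ this is immediate. For $Q=2$, let $\phi$ be the cutoff defining $A''$. On $P\cap(E\times E)$ it is $C/\ell(I)$-Lipschitz in the second variable, because $t\zeta'(t)$ is bounded. So $\phi$ is uniformly within $Cn^{-1/\nu}$ of a function $\phi_n$, bounded by $1$, that is constant in the second variable on each of at most $n$ pieces. If $F$ is a rank $n$ approximation to $A_E$ supported in $E\times E$, then $\phi_nF$ has rank at most $n^2$, and
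$$\phi A_E-\phi_nF=(\phi-\phi_n)A_E+\phi_n(A_E-F).$$
This proves the claim with the exponent $\frac12\min(\beta,1/\nu)>0$.

The kernel $A''$ vanishes on pairs of side less than $cs/\varepsilon$. Let $\gamma<Q$ correspond to the new exponent. Summing over the dyadic sides $\ell$, Lemma 3.1(b) gives
$$s^Qn(\delta s,A'')\lesssim s^Q\sum_{\ell\ge cs/\varepsilon}\ell^{-Q}\Big(\frac\ell{\delta s}\Big)^\gamma\lesssim\delta^{-\gamma}\varepsilon^{Q-\gamma}.\tag{6.3}$$

**Step 3: moments.** Fix $\varepsilon$, and put $C_x=\mathsf C(c_x\chi_\varepsilon(|\cdot|))$. We show that, for every integer $j\ge1$,
$$\lim_{s\to0}s^Q\operatorname{Tr}|B_s|^{2j}=\int_E\tau_x(|C_x|^{2j})\,d\mu(x).\tag{6.4}$$
For $x\in M$ and $y\in E$, let
$$w_{x,s}(y)=\frac{1_{\{d_M(x,y)<s\}}}{\mathrm{vol}\,B_M(y,s)}.$$
Its integral over $x\in M$ is $1$. Hence
$$s^Q\operatorname{Tr}|B_s|^{2j}=\int_Mt_s(x)\,d\mathrm{vol}(x),\qquad t_s(x)=\operatorname{Tr}\big(s^Qw_{x,s}(B_s^*B_s)^j\big).$$

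The kernel of $B_s$ vanishes where $d_M>2s/\varepsilon$. So $t_s(x)$ is unchanged if $B_s$ is compressed to any set containing $B_M(x,(1+4j/\varepsilon)s)$. By (K1), the compression to this ball has Hilbert–Schmidt norm bounded independently of $x$ and $s$. Also $s^Qw_{x,s}\lesssim1$. Thus $t_s$ is uniformly bounded. It vanishes unless $d_M(x,E)<s$, so it tends to zero outside the compact set $E$.

Now take $x\in E$ at which (1.1) and (5.2) hold and $D_xf$ exists. Let $\Omega\subset G_x$ be a large ball. The compression of $B_s$ to $\psi_s(\Omega)$ is unitarily equivalent, up to a zero summand, to the operator on $L^2(\Omega,m_x)$ with kernel
$$\sqrt{\omega_s(u)\omega_s(v)}\;s^QK(\psi_su,\psi_sv)\;\frac{f(\psi_sv)-f(\psi_su)}s\;\chi_\varepsilon\Big(\frac{d_M(\psi_su,\psi_sv)}s\Big).$$
Since $D_xf$ is a homomorphism, these kernels converge in measure to
$$-c_x(v^{-1}u)\,\chi_\varepsilon(|v^{-1}u|).$$
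They are bounded in $L^q(\Omega\times\Omega)$ by (K1). Since $q>2$, they converge in Hilbert–Schmidt norm. Their products of length $2j$ therefore converge in trace norm.

By (5.1), $s^Qw_{x,s}\circ\psi_s$ converges boundedly, almost everywhere, to $1_{\mathbb B}/m_x^0(\mathbb B)$. For a positive convolution operator $S$ we have $\operatorname{Tr}(1_{\mathbb B}S1_{\mathbb B})=m_x(\mathbb B)\tau_x(S)$. Consequently
$$t_s(x)\longrightarrow\rho(x)\,\tau_x(|C_x|^{2j}).$$
Dominated convergence proves (6.4). It also shows that the moments are measurable in $x$.

**Step 4: conclusion.** The operators $B_s$ and $C_x$ are uniformly bounded for fixed $\varepsilon$. Let $\varphi$ be continuous and vanish near $0$. Approximate $\varphi(t)/t^2$ uniformly on a bounded interval by polynomials in $t^2$. The case $j=1$ of (6.4) controls the error, and we obtain
$$s^Q\operatorname{Tr}\varphi(|B_s|)\longrightarrow\int_E\tau_x(\varphi(|C_x|))\,d\mu(x).\tag{6.5}$$

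Let $N_{x,\varepsilon}$ be the function of Lemma 5.1 for $c_x$. Both $N_{x,\varepsilon}(\lambda)$ and $\Phi_x(c_x)$ are measurable in $x$, being pointwise limits of measurable functions. Fix $\delta<1/6$, and take $\varepsilon$ so small that $\|A'\|\le\delta s$ in (6.2). Then
$$n(1+2\delta,B_s)-n(\delta s,A'')\le n(s,A_E)\le n(1-2\delta,B_s)+n(\delta s,A'').$$
By (6.3) and (6.5),
$$\int_EN_{x,\varepsilon}(1+3\delta)\,d\mu-C\delta^{-\gamma}\varepsilon^{Q-\gamma}\le\underline W(A_E)\le\overline W(A_E)\le\int_EN_{x,\varepsilon}(1-3\delta)\,d\mu+C\delta^{-\gamma}\varepsilon^{Q-\gamma}.$$
Let $\varepsilon\to0$. By Lemma 5.1 and dominated convergence, the outer terms tend to $(1\pm3\delta)^{-Q}\int_E\Phi_x(c_x)\,d\mu$. Letting $\delta\to0$ proves (6.1), and hence Theorem B. ∎

## 7. Proof of Theorem C

### 7.1. Kernel estimates

The form $\int|\nabla u|^2d\mu$ on $N^{1,2}$ is a strongly local regular Dirichlet form, and its intrinsic metric is comparable to $d$. By doubling and (P$_2$), its heat kernel $e_t$ satisfies the following estimates [St]. With $\mathfrak g_t=V(y,\sqrt t)^{-1}\exp(-c\,d(x,y)^2/t)$ and some $\alpha>0$,
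$$e_t(x,y)+t|\partial_te_t(x,y)|\lesssim\mathfrak g_t,\qquad e_t(x,y)\gtrsim V(y,\sqrt t)^{-1}\ \text{ if }d(x,y)^2\le t,$$
$$|e_t(x,y)-e_t(x,y')|\lesssim\big(d(y,y')/\sqrt t\big)^\alpha\,\mathfrak g_t\qquad\text{if }d(y,y')\le d(x,y)/2.$$
If $X$ is bounded, we use these for $t\le(\operatorname{diam}X)^2$. For larger $t$, the spectral gap gives exponential decay of $e_t-\mu(X)^{-1}$, of its Hölder seminorm and of $\partial_te_t$. If $X$ is unbounded, $\mu(X)^{-1}=0$.

Put
$$\Gamma_\varepsilon(x,y)=\pi^{-1/2}\int_\varepsilon^{1/\varepsilon}\big(e_t(x,y)-\mu(X)^{-1}\big)\,t^{-1/2}dt,\qquad\Gamma=\lim_{\varepsilon\to0}\Gamma_\varepsilon .$$
Write $r=d(x,y)$, and let $d(y,y')\le r/2$. Integrate the heat kernel bounds, using (V) and $Q>1$. Uniformly in $\varepsilon$, we obtain
$$|\Gamma_\varepsilon|\lesssim\frac r{V(y,r)},\qquad|L_x\Gamma_\varepsilon|\lesssim\frac1{rV(y,r)},\qquad|\Gamma_\varepsilon(x,y)-\Gamma_\varepsilon(x,y')|\lesssim\Big(\frac{d(y,y')}r\Big)^\alpha\frac r{V(y,r)}.\tag{7.1}$$
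Both $\Gamma_\varepsilon$ and $L_x\Gamma_\varepsilon$ converge locally uniformly off the diagonal. For small $r$ we also have $\Gamma(x,y)\gtrsim r/V(y,r)$.

We need the following form of Meyers' estimate.

**Lemma 7.1.** *There are $q>2$ and $\Lambda$ such that, for $u\in\operatorname{Dom}L$ and every ball $B$ of radius $\varrho\le\operatorname{diam}X$,*
$$\langle|\nabla u|^q\rangle_B^{1/q}\lesssim\varrho^{-1}\|u\|_{L^\infty(\Lambda B)}+\varrho\|Lu\|_{L^\infty(\Lambda B)}.$$

*Proof.* Test $Lu$ against $(u-z)\phi^2$, where $z$ is a constant and $\phi$ is a cutoff. On a ball $B'$ of radius $\varrho'$ this gives Caccioppoli's inequality
$$\langle|\nabla u|^2\rangle_{B'}^{1/2}\lesssim\varrho'^{-1}\langle|u-z|^2\rangle_{2B'}^{1/2}+\varrho'\|Lu\|_{L^\infty(2B')}.$$
Take $z=\langle u\rangle_{2B'}$ and use the Poincaré inequality with $L^2$ on the left and an exponent $p<2$ on the right. Then $w=|\nabla u|+\varrho\|Lu\|_{L^\infty(\Lambda B)}$ satisfies
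$$\langle w^2\rangle_{B'}^{1/2}\lesssim\langle w^p\rangle_{\Lambda_1B'}^{1/p}$$
whenever $\Lambda_1B'\subset\Lambda B$ and $\varrho'\lesssim\varrho$. By Gehring's lemma in doubling spaces [ZG; BB, Chapter 3], there is $q>2$ such that the $L^q$ average of $w$ on $B$ is controlled by its $L^2$ average on a fixed dilate of $B$. Caccioppoli's inequality with $z=0$ bounds the latter. ∎

By this lemma, $\nabla\Gamma_\varepsilon(\cdot,y)$ converges in $L^q_{\rm loc}(X\setminus\{y\})$, locally uniformly in $y$. The limit is $K(\cdot,y)=\nabla\Gamma(\cdot,y)$. By the spectral theorem, the operators with kernels $\nabla_x\Gamma_\varepsilon$ converge strongly to $R$. Hence $K$ is the kernel of $R$.

**Proof of (K1) and (K2).** Cover $\{r\le d(x,y)<2r\}$ by balls of radius $\varrho$ with bounded overlap. For (K1), take $\varrho=cr$ and apply Lemma 7.1 to $\Gamma_\varepsilon(\cdot,y)$.

For (K2), put $\delta=(d(y,y')/r)^\alpha$ and take $\varrho=c\sqrt\delta\,r$. Apply the lemma to $\Gamma_\varepsilon(\cdot,y)-\Gamma_\varepsilon(\cdot,y')$. By (7.1), the $L^q$ average of its gradient on each ball is at most
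$$C\,\frac{\delta r/\varrho+\varrho/r}{V(y,r)}\lesssim\frac{\sqrt\delta}{V(y,r)}.$$
Summing over the balls and letting $\varepsilon\to0$ gives (K2) with $\eta=\alpha/2$.

**Proof of (K3).** Let $r$ be small. By the bounds on $\Gamma$ and (V), there are $b\approx r/V(y,r)$ and a constant $\Lambda$ such that
$$\Gamma(\cdot,y)\ge2b\ \text{ on }B(y,2r),\qquad\Gamma(\cdot,y)\le b\ \text{ outside }B(y,\Lambda r/2).$$
The function $v=\min(\max(\Gamma(\cdot,y),b),2b)$ lies in $N^{1,2}_{\rm loc}$. It satisfies $|\nabla v|\le|K(\cdot,y)|1_F$, where $F=\{r\le d(\cdot,y)<\Lambda r\}$.

By connectedness and doubling, $v$ takes each of the values $b$ and $2b$ on a fixed proportion of $B(y,\Lambda r)$. So (P$_2$) gives
$$\int_F|K(\cdot,y)|^2\,d\mu\gtrsim1/V(y,r).$$
Interpolating $L^2$ between $L^1$ and $L^q$, and using (K1), we obtain (K3).

### 7.2. Tangents

Fix a chart $E$ as in Section 5. All operators here are real, so we work with real functions.

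**Step 1: the gradient in the chart.** Let $u$ be Lipschitz on $X$, and let $\tilde u$ be any Lipschitz extension of $u|_E$ to $M$. At a density point of $E$, in either space, restriction to $E$ does not change the pointwise Lipschitz constant. Hence
$$|\nabla u|\approx\operatorname{Lip}u\approx|Z\tilde u|\qquad\text{almost everywhere on }E.$$

Extend the functions $y^i|_E$ to Lipschitz functions on $X$. Apply the last estimate to $u-\sum c_iy^i$ for all rational $c_i$. By continuity it holds, outside one null set, for all real $c_i$. At each point we can choose the $c_i$ so that the right side vanishes. It follows that
$$\nabla u=a\,Z\tilde u\quad\text{almost everywhere on }E,\qquad|a\xi|\approx|\xi|,\tag{7.2}$$
where the measurable matrix $a$ is defined by $\nabla y^i=aZy^i$.

Fix $x\in E$ as in (5.2) that is also a Lebesgue point of $a1_E$. On $G=G_x$ put
$$\hat\nabla=a(x)\hat Z,\qquad\hat L=\hat\nabla^*\hat\nabla,\qquad\hat R=\hat\nabla\hat L^{-1/2}.$$
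The sub-Laplacian $\hat L$ is injective and essentially self-adjoint on $C_c^\infty(G)$. The convolution kernel $k_x$ of $\hat R$ is smooth away from the identity and homogeneous of degree $-Q$ [Fo].

Put $\mu_r=r^{-Q}\mu$, $\nabla_r=r\nabla$ and $L_r=r^2L$. Then $R=\nabla_rL_r^{-1/2}$. Below, norms and inner products on $X$ are those of $L^2(\mu_r)$.

Define $J_r:L^2(G,m_x)\to L^2(\mu_r)$ by $J_rh=h\circ\psi_r^{-1}$ on $\psi_r(E_r)$ and $J_rh=0$ elsewhere. These maps are uniformly bounded by (5.2). Write $h_r\rightsquigarrow h$ if $\|h_r-J_rh\|\to0$.

**Step 2: test functions.** Let $\varphi\in C_c^\infty(G)$. For small $r$, the restriction of $J_r\varphi$ to $E$ is bounded, $C/r$-Lipschitz and supported in $B(x,Cr)$. Using McShane's theorem and a cutoff, extend it to a function $\varphi_r$ on $X$ with the same three properties.

Since $x$ is a density point, $\mu_r(B(x,Cr)\setminus E)\to0$. On $E$ we use (7.2) and (5.1). This gives
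$$\varphi_r\rightsquigarrow\varphi,\qquad\nabla_r\varphi_r\rightsquigarrow\hat\nabla\varphi.\tag{7.3}$$

**Step 3: integration by parts.** Let $\xi\in C_c^\infty(G;\mathbb R^N)$. We claim that
$$(\nabla_rw,J_r\xi)-(w,J_r\hat\nabla^*\xi)\longrightarrow0\quad\text{uniformly for }\|w\|^2+\|\nabla_rw\|^2\le1.\tag{7.4}$$

We use Lipschitz truncation. Fix $\lambda>0$, and let $F=\{\mathcal M(|w|^2+|\nabla_rw|^2)\le\lambda^2\}$. Then $\mu_r(X\setminus F)\lesssim\lambda^{-2}$. By (2.2), after removing a null set, $w|_F$ is bounded by $\lambda$ and is $C\lambda/r$-Lipschitz. Extend it to $w'$ on $X$ with the same bounds.

We have $\nabla w'=\nabla w$ almost everywhere on $F$. So replacing $w$ by $w'$ changes the expression in (7.4) by at most
$$C\big(\mu_r(X\setminus F)^{1/2}+\lambda\,\mu_r(X\setminus F)\big)\lesssim1/\lambda.$$

Extend $w'|_E$ to $M$ with comparable bounds, and let $U$ be the pullback of the extension by $\psi_r$. Then $|U|+|Z^rU|\lesssim\lambda$. By (7.2), the expression in (7.4) for $w'$ equals
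$$\int\big((a\circ\psi_r)Z^rU\cdot\xi-U\,\hat\nabla^*\xi\big)\,\omega_r\,dm_x.$$
Replacing $(a\circ\psi_r)\omega_r$ by $a(x)$, and $\omega_r$ by $1$, costs $\lambda\,o(1)$. After integration by parts on $G$, the remaining integral is $\lambda\,o(1)$ as well, because $Z^r\to\hat Z$ smoothly. All these bounds are uniform in $w$. Let $r\to0$ and then $\lambda\to\infty$ to obtain (7.4).

**Step 4: convergence of the operators.** Let $h=(1+\hat L)\varphi$ with $\varphi\in C_c^\infty(G)$. Put $v_r=\varphi_r-(1+L_r)^{-1}J_rh$. By (7.3), and by (7.4) with $\xi=\hat\nabla\varphi$,
$$(\nabla_rv_r,\nabla_rw)+(v_r,w)=(J_r\hat\nabla\varphi,\nabla_rw)-(J_r\hat L\varphi,w)+o(1)=o(1),$$
uniformly for $\|w\|^2+\|\nabla_rw\|^2\le1$. Thus $\|v_r\|+\|\nabla_rv_r\|\to0$.

Such functions $h$ are dense, and the operators involved are uniformly bounded. Hence, whenever $h_r\rightsquigarrow h$,
$$(1+L_r)^{-1}h_r\rightsquigarrow(1+\hat L)^{-1}h,\qquad\nabla_r(1+L_r)^{-1}h_r\rightsquigarrow\hat\nabla(1+\hat L)^{-1}h.\tag{7.5}$$
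Iterating the first limit and using Stone–Weierstrass gives $\phi(L_r)h_r\rightsquigarrow\phi(\hat L)h$ for all $\phi\in C_0[0,\infty)$.

For $\phi\in C_c(0,\infty)$, put $\tilde\phi(t)=(1+t)t^{-1/2}\phi(t)$. Then $R\phi(L_r)=\nabla_r(1+L_r)^{-1}\tilde\phi(L_r)$, and (7.5) gives $R\phi(L_r)J_rh\rightsquigarrow\hat R\phi(\hat L)h$. Since $\|R\|\le1$, we may replace $\phi(L_r)J_rh$ by $J_r\phi(\hat L)h$. The functions $\phi(\hat L)h$ are dense because $\hat L$ is injective. We conclude that
$$RJ_rh\rightsquigarrow\hat Rh\qquad\text{for all }h\in L^2(G).\tag{7.6}$$

**Step 5: convergence of the kernels.** Put $K_r(u,v)=r^QK(\psi_ru,\psi_rv)$ on $E_r\times E_r$. Let $\Omega_1,\Omega_2\subset G$ be disjoint closed balls. Up to a null set, partition $\Omega_2$ into finitely many sets $\Omega$ of positive measure and diameter at most $\delta$, where $\delta$ is small.

By (K2) and (5.1), for small $r$ and $v\in\Omega\cap E_r$, the function $K_r(\cdot,v)$ is within $C\delta^\eta$, in $L^2(\Omega_1\cap E_r)$, of the average
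$$\frac{\int_\Omega K_r(\cdot,v')\,\omega_r(v')\,dm_x(v')}{\int_\Omega\omega_r\,dm_x}=\frac{(RJ_r1_\Omega)\circ\psi_r}{\int_\Omega\omega_r\,dm_x}.$$
By (7.6) and (5.2), this average differs from $\hat R1_\Omega/m_x(\Omega)$ by $o(1)$ in the same norm. The latter function is within $C\delta$ of $k_x(v^{-1}\,\cdot)$ on $\Omega_1$.

Letting $r\to0$ and then $\delta\to0$ proves (1.1) on $\Omega_1\times\Omega_2$. The diagonal is a null set, so $R$ has tangents. The remaining assertions of Theorem C follow from Theorems A and B. ∎

## 8. Proofs of the corollaries

For Hörmander vector fields with the Carnot–Carathéodory distance, the Poincaré inequality holds by [Je]. Newtonian spaces coincide with horizontal Sobolev spaces, and $g_u$ is the length of the horizontal gradient [HK, §11].

**Corollary 1.** Haar measure is Ahlfors $Q$-regular, so $\theta$ is a positive constant. Use the identity charts, with $\psi_r$ equal to dilation followed by left translation by $x$. For $K(x,y)=k(y^{-1}x)$, the left side of (1.1) is identically $k(v^{-1}u)$.

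Homogeneity gives (K1). It also gives (K2) if $k$ is locally Hölder continuous, and (K3) if $k\ne0$. Apply Theorems A and B. ∎

**Corollary 2.** By Nagel, Stein and Wainger [NSW],
$$V(x,r)\approx\sum_{\mathbf Y}|\det\mathbf Y(x)|\,r^{|\mathbf Y|}\qquad(r\lesssim1),$$
where the sum runs over tuples of brackets of length at most the step. This gives (V) and $\theta\approx\lambda$. In particular, $X_+=\{\lambda>0\}$ is open.

Let $n_i(x)$ be the dimension of the span at $x$ of the brackets of length at most $i$, with $n_0=0$. The least $|\mathbf Y|$ with $\det\mathbf Y(x)\ne0$ is $\sum_{i\ge0}(n-n_i(x))$. This equals $Q$ on $X_+$. Each $n_i$ is lower semicontinuous, so each is locally constant on $X_+$.

Thus the components of $X_+$ are equiregular of Hausdorff dimension $Q$, and $X$ is rectifiable. Apply Theorem C. ∎

**Corollary 3.** In a chart, (7.2) reads $\nabla u=a\,du$. Put $g=(a^{\mathsf T}a)^{-1}$. The tangent Riesz transform has multiplier $i\,a\xi/|a\xi|$.

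Multiplying its kernel by the linear function $D_xf$ differentiates the multiplier in the direction $df(x)$. So the multiplier of $\mathsf C(c_x)$ has length
$$\frac{|v-(v\cdot\omega)\omega|}{|a\xi|},\qquad v=\nabla f(x),\quad\omega=\frac{a\xi}{|a\xi|}.$$
The trace $\rho(x)\tau_x$ is integration against $(2\pi)^{-n}d\xi$. Substitute $\xi'=a\xi$ in the $n$-dimensional range of $a$, and use polar coordinates. This gives
$$\rho(x)\Phi_x(c_x)=\frac{\sqrt{\det g(x)}}{n(2\pi)^n}\int_{S^{n-1}}|v-(v\cdot\omega)\omega|^n\,d\omega=c_n|\nabla f(x)|^n\sqrt{\det g(x)},$$
which proves the formula.

A compact non-collapsed $\mathrm{RCD}(K,n)$ space is Ahlfors $n$-regular [DG] and satisfies (P$_2$) [Ra]. For every $\varepsilon>0$, it is covered almost everywhere by $(1+\varepsilon)$-bi-Lipschitz charts in $\mathbb R^n$ [MN, DG]. Its canonical gradient satisfies $|\nabla u|=g_u$.

In these charts, the argument for (7.2) gives $(1+\varepsilon)^{-1}|\xi|\le|a\xi|\le(1+\varepsilon)|\xi|$. Hence $\mathrm{vol}_g$ and $\mathcal H^n$ agree up to a factor $(1+\varepsilon)^{2n}$. Since $W([R,f])$ does not depend on the atlas, we may let $\varepsilon\to0$. ∎

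**Conformal invariance.** Replace $\nabla$ by $w\nabla$ and $\mu$ by $w'\mu$, where $w,w'$ are measurable and bounded above and below by positive constants. The operators $\hat R$ and $\mathsf C(c_x)$ do not change, and $\tau_x$ is divided by $w'(x)$. So the right side of (1.2) does not change. On every rectifiable space in Theorem C, the Weyl coefficient of $[R,f]$ is therefore a conformally invariant $Q$-energy of $f$.
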